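\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Change of rings for $\K_2$ algebras without spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the change of rings theorem and the matrix criterion of Cassidy and Shelton for $\K_2$ algebras. The first is an induction on syzygies and the second comes from a single commutative diagram. Closure of the class under twists, twisted tensor products and regular normal extensions is also proved. Closure under graded Ore extensions turns out to be false. We give a counterexample and prove a corrected statement.
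\end{abstract}

\maketitle

\section{Introduction}

A connected graded algebra $A$ over a field $K$, generated in degree 1, is Koszul in the sense of Priddy \cite{Priddy} when its Yoneda algebra $E(A)=\Ext_A(K,K)$ is generated by $E^1(A)$. Such an algebra has only quadratic relations. Berger \cite{Berger} extended the theory to relations of one degree $N$, and Cassidy and Shelton \cite{CS} introduced the following class, in which relations of several degrees may occur together.

\begin{defn}\label{def}
Let $D(A)$ denote the subalgebra of $E(A)$ generated by $E^1(A)$ and $E^2(A)$. We call $A$ a \emph{$\K_2$ algebra} if $E(A)=D(A)$. We call a graded $A$-module $M$ a \emph{$\K_2$ module} if $\Hom_A(M,K)$ generates $\Ext_A(M,K)$ as a left $D(A)$-module.
\end{defn}

The main results of \cite{CS} concern operations on this class. We take as the main theorem the change of rings theorem \cite[Theorem 7.4]{CS}: \emph{if a factor algebra $B$ of $A$ is $\K_2$ both as an algebra and as an $A$-module, then $A$ is $\K_2$.} In \cite{CS} the module hypothesis is phrased in terms of the matrices of a minimal resolution, so the full statement also involves the matrix criterion \cite[Theorem 4.4 and Lemma 7.2]{CS}. We prove both, and then treat the four closure properties announced in the abstract of \cite{CS}.

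The original proof of the change of rings theorem uses the Cartan--Eilenberg spectral sequence. It makes this a spectral sequence of $E(A)$-$E(B)$ bimodules, shows by a matrix calculation that $B$ acts trivially on $\Ext_A(B,K)$, deduces collapse, and lifts generators through the resulting filtration. Conner and Shelton \cite{CoS} use the same machinery for a theorem in the opposite direction. None of these steps is needed here. We state the theorem for all $B$-modules at once, and it then follows by induction from one long exact sequence. The proof assumes only standard properties of minimal resolutions and Yoneda products.

Several ideas come from earlier work. The Koszul case is due to Positselski; see \cite[Chapter 2]{PP}. The closest relative of our formulation is Levin's theorem on large homomorphisms of commutative local rings \cite{Levin}, in which a condition on the factor ring controls the homology of all its modules. Long exact sequences are applied to $\K_2$ modules, defined as above, in \cite[Lemma 3.1]{CoS}. The sequence \eqref{start} is classical, being the algebra version of the start of Gruenberg's resolution \cite{Gruenberg}. For twists we use Zhang's equivalence of categories \cite{Zhang}. Inducing a resolution from a subalgebra is the standard approach to Ore extensions \cite{GS,CS,Phan}.

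Section 3 contains the matrix criterion (Theorem \ref{MC}), and Section 4 the change of rings theorem (Theorem \ref{ringchange}) with its application to regular normal extensions. Section 5 covers twists and twisted tensor products. All of these are obtained at the full strength stated in \cite{CS}. This is impossible for Ore extensions: Example \ref{counter} shows that \cite[Theorem 10.2]{CS} is false, and we know of no earlier correction. Theorem \ref{Ore} proves it under one further hypothesis. We do not revisit the results of \cite{CS} on monomial algebras, Artin--Schelter regular algebras, or passage from $A$ to $A/gA$.

\section{Notation}

As in \cite{CS}, a \emph{graded algebra} is an algebra $A=T/I$, where $T=T(V)$ is the tensor algebra on a finite dimensional space $V$ in degree 1 and $I\subset T_{\ge2}$ is a finitely generated homogeneous ideal. Put $I'=VI+IV$. A minimal set of relations gives a basis of $I/I'$.

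Modules are graded left modules, bounded below and finite dimensional in each degree. Every such module $M$ has a minimal free resolution $Q^n=A\otimes X_n$ by modules of the same kind. The functors $\Hom$, $\Ext$ and the dual $(-)^*$ are the graded ones, so $\Ext^n_A(M,K)=X_n^*$. We usually omit shifts of the internal grading. The internal degree $-m$ part of $E^n(A)$ is written $E^{n,m}(A)$.

The Yoneda product is written $\star$. A homomorphism $\phi:A\to B$ induces restriction maps $\phi^*:\Ext_B\to\Ext_A$, which respect $\star$. In particular $\phi^*D(B)\subset D(A)$. The connecting homomorphism of a short exact sequence in $\Ext_A(-,K)$ is, up to sign, right multiplication by the class of that sequence.

Since $D^n(A)=E^1(A)\star D^{n-1}(A)+E^2(A)\star D^{n-2}(A)$ for $n\ge1$, induction shows that $M$ is $\K_2$ if and only if
\begin{equation}\label{gen}
\Ext^n_A(M,K)=E^1(A)\star\Ext_A^{n-1}(M,K)+E^2(A)\star\Ext_A^{n-2}(M,K)
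\end{equation}
for all $n\ge1$. The algebra $A$ is $\K_2$ exactly when the module $K$ is.

\section{A condition on minimal resolutions}

Let $(A\otimes X_n,d)$ be a minimal resolution of $M$, and put $X_{-1}=0$. Lift the differentials to degree preserving $T$-linear maps $\hat d:T\otimes X_n\to T_+\otimes X_{n-1}$. Because $d^2=0$, the image of $\hat d^{\,2}$ lies in $I\otimes X_{n-2}$. Reducing $\hat d$ modulo $T_{\ge2}$ and $\hat d^{\,2}$ modulo $I'$ gives linear maps
\[
L_n:X_n\to V\otimes X_{n-1},\qquad E_n:X_n\to (I/I')\otimes X_{n-2}.
\]
In homogeneous bases these are the matrices $L_n$ and $E_n$ of \cite{CS}. The rows of the block matrix $[L_n:E_n]$ are linearly independent over $K$ exactly when the map $(L_n,E_n)$ is injective.

\begin{thm}\label{MC}
For each $n\ge1$, equation \eqref{gen} holds if and only if the rows of $[L_n:E_n]$ are linearly independent. Thus $M$ is $\K_2$ if and only if these rows are independent for all $n\ge1$.
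\end{thm}

\begin{proof}
We have $T_+/IV=A\otimes V$, so the minimal resolution of $K$ begins with the exact sequence
\begin{equation}\label{start}
0\to I/IV\to T_+/IV\to A\to K\to0 .
\end{equation}
Hence $E^1(A)=\Hom_A(T_+/IV,K)=V^*$ and $E^2(A)=\Hom_A(I/IV,K)=(I/I')^*$.

Extend $f\in X_m^*=\Ext^m_A(M,K)$ to a $T$-linear map $\hat f:T\otimes X_m\to T$. The $T$-linear maps $\hat f$, $\hat f\hat d$, $\hat f\hat d^{\,2}$ take values in $T$, $T_+$, $I$ respectively. They therefore send $I\otimes X_\bullet$ into $I$, $IT_+=IV$, $I^2\subset IV$, and so induce a commutative diagram
\[
\begin{array}{ccccc}
Q^{m+2}&\longrightarrow&Q^{m+1}&\longrightarrow&Q^m\\[3pt]
\downarrow{\scriptstyle \hat f\hat d^{2}}&&\downarrow{\scriptstyle \hat f\hat d}&&\downarrow{\scriptstyle \hat f}\\[3pt]
I/IV&\longrightarrow&T_+/IV&\longrightarrow&A
\end{array}
\]
lifting $f$. By the definition of the Yoneda product,
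\[
g\star f=(g\otimes f)L_{m+1}\quad(g\in V^*),\qquad
h\star f=(h\otimes f)E_{m+2}\quad(h\in (I/I')^*).
\]
So the right side of \eqref{gen} is the image of the dual of $(L_n,E_n)$. A graded linear map is injective if and only if its dual is surjective.
\end{proof}

In particular, Definition \ref{def} agrees with the matrix definition of $\K_2$ modules in \cite{CS}. The case $M=K$ is \cite[Theorem 4.4]{CS}.

\begin{cor}\label{MCK}
The algebra $A$ is $\K_2$ if and only if, in a minimal resolution of $K$, the module $Q^n$ is finitely generated and the rows of $[L_n:E_n]$ are linearly independent for every $n>2$.
\end{cor}

\begin{proof}
For $M=K$, equation \eqref{gen} is automatic when $n=1,2$. Finite generation follows inductively from the injectivity of $(L_n,E_n)$, since $V$ and $I/I'$ are finite dimensional.
\end{proof}

\section{The change of rings theorem}

\begin{thm}\label{ringchange}
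Let $\phi:A\to B$ be a surjection of graded algebras, and suppose that $B$ is a $\K_2$ $A$-module. Then for every $B$-module $M$,
\begin{equation}\label{main}
\Ext_A(M,K)=D(A)\star\phi^*\Ext_B(M,K).
\end{equation}
Consequently every $\K_2$ $B$-module is a $\K_2$ $A$-module. In particular, if $B$ is a $\K_2$ algebra then so is $A$.
\end{thm}

\begin{proof}
We prove \eqref{main} in cohomological degree $n$, for all $M$ at once, by induction on $n$. For $n=0$ it says that $\Hom_A(M,K)=\Hom_B(M,K)$. Let $n>0$. Take a minimal free cover of $M$ over $B$,
\[
0\to N\to F\xrightarrow{\ p\ }M\to0,
\]
and let $\theta\in\Ext^1_B(M,N)$ be the class of this sequence. Over $A$ we have the exact sequence
\[
\Ext_A^{n-1}(N,K)\xrightarrow{\ \star\,\phi^*\theta\ }\Ext^n_A(M,K)\xrightarrow{\ \star\,p\ }\Ext^n_A(F,K).
\]
The module $F$ is a direct sum of shifts of $B$, and only finitely many of them contribute to each internal degree of $\Ext_A(F,K)$. So $F$ is a $\K_2$ $A$-module. By minimality, every map $F\to K$ factors through $p$. Therefore
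\[
\Ext^n_A(F,K)=D^n(A)\star\Hom_A(F,K)=D^n(A)\star\Hom_A(M,K)\star p,
\]
and exactness gives
\[
\Ext^n_A(M,K)=D^n(A)\star\Hom_A(M,K)+\Ext^{n-1}_A(N,K)\star\phi^*\theta .
\]
The first summand lies in the right side of \eqref{main}. By induction, the second lies in $D(A)\star\phi^*\big(\Ext_B(N,K)\star\theta\big)$, and so in the right side of \eqref{main} as well. This proves \eqref{main}.

If $M$ is $\K_2$ over $B$, then $\phi^*\Ext_B(M,K)\subset D(A)\star\Hom_A(M,K)$, because $\phi^*D(B)\subset D(A)$. By \eqref{main}, $M$ is then $\K_2$ over $A$. The last assertion is the case $M=K$.
\end{proof}

Closure under regular normal extensions, and in particular regular central extensions, follows at once \cite[Theorem 8.1]{CS}.

\begin{cor}\label{normal}
Let $g\in A_1$ be normal and regular. If $A/gA$ is $\K_2$, then $A$ is $\K_2$.
\end{cor}

\begin{proof}
The $A$-module $A/gA$ has the minimal resolution $0\to A(-1)\xrightarrow{\,\cdot g\,}A$, and $L_1=(g)\neq0$. Apply Theorems \ref{MC} and \ref{ringchange}.
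\end{proof}

\section{Twists and twisted tensor products}

We now recover \cite[Theorems 3.1 and 3.2]{CS}. Let $\sigma$ be a graded automorphism of $A$. The twist $A^\sigma$ is the space $A$ with the product $a\cdot b=a\sigma^{|a|}(b)$.

\begin{thm}\label{twist}
The algebra $A^\sigma$ is $\K_2$ if and only if $A$ is.
\end{thm}

\begin{proof}
Write $\ext$ for extensions in the category of graded modules and degree zero maps. To say that $A$ is $\K_2$ is to say that, for $n\ge3$, each $\ext^n(K,K(m))$ is spanned by the composites
\[
\ext^i(K(j),K(m))\star\ext^{n-i}(K,K(j)),\qquad i=1,2,\quad j\in\mathbb Z .
\]
This depends only on the $K$-linear category and its objects $K(j)$. The rule $a\cdot u=\sigma^{-|a|-|u|}(a)u$ turns a graded $A$-module into a graded $A^\sigma$-module. It leaves maps unchanged and is invertible, so it is an isomorphism of categories (cf.\ \cite{Zhang}). It also fixes every $K(j)$.
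\end{proof}

The next lemma handles both twisted tensor products and Ore extensions. Its last hypothesis says that minimal relations of the subalgebra stay minimal.

\begin{lemma}\label{extension}
Let $S=T(V)/I$ be a graded subalgebra of $R=T(W)/J$, with $V\subset W$. Suppose that $R$ is a free right $S$-module, that $RS_+$ is a two-sided ideal, and that $I\cap J'=I'$. If $S$ and $R/RS_+$ are $\K_2$ algebras, then so is $R$.
\end{lemma}

\begin{proof}
If $Q$ is a minimal resolution of $K$ over $S$, then $R\otimes_SQ$ is a minimal resolution of $R/RS_+$ over $R$, with the same matrices. The maps $V\to W$ and $I/I'\to J/J'$ are injective, so the rows of each $[L_n:E_n]$ remain independent. By Theorem \ref{MC}, $R/RS_+$ is a $\K_2$ $R$-module. Now apply Theorem \ref{ringchange}.
\end{proof}

The twisted tensor product $B\otimes^\sigma A$ is the space $B\otimes A$ with the product $(b\otimes a)(b'\otimes a')=bb'\otimes\sigma^{|b'|}(a)a'$.

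\begin{thm}\label{tensor}
The algebra $B\otimes^\sigma A$ is $\K_2$ if and only if both $A$ and $B$ are.
\end{thm}

\begin{proof}
Put $R=B\otimes^\sigma A$. The augmentations give algebra retractions of $R$ onto its subalgebras $A$ and $B$. Hence $E(A)$ and $E(B)$ are factor algebras of $E(R)$, which proves the ``only if'' part.

For the converse, take $S=A$ in Lemma \ref{extension}. The algebra $R$ is a free right $A$-module, and $RA_+=B\otimes A_+$ is an ideal with factor algebra $B$. The retraction $R\to A$ lifts to a retraction $T(W)\to T(V)$. This carries $J$ into $I$, and hence $J'$ into $I'$. So $I\cap J'=I'$, and the lemma applies.
\end{proof}

\section{Graded Ore extensions}

Let $B=T(V)/I$ have a graded automorphism $\sigma$ and a $\sigma$-derivation $\delta$ of degree 1, so that $\delta(ab)=\delta(a)\sigma(b)+a\delta(b)$. The Ore extension is
\[
A=B[z;\sigma,\delta]=\bigoplus_{i\ge0}z^iB,\qquad bz=z\sigma(b)+\delta(b),\qquad |z|=1 .
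\]
Extend $\sigma|_V$ to $T(V)$, and lift $\delta$ to a $\sigma$-derivation $\hat\delta$ of $T(V)$ of degree 1. Then $\hat\delta$ preserves $I$ and $I'$, so it induces a map $\bar\delta:I/I'\to I/I'$ of degree 1. The difference of two lifts sends $V$ into $I$, and hence $T(V)_{\ge2}$ into $I'$. Thus $\bar\delta$ does not depend on the lift.

\begin{thm}\label{Ore}
If $B$ is $\K_2$ and $\bar\delta=0$, then $A=B[z;\sigma,\delta]$ is $\K_2$.
\end{thm}

\begin{proof}
The algebra $A$ is a free right $B$-module, and $AB_+$ is an ideal whose factor algebra $K[z]$ is $\K_2$. Write $A=T(W)/J$ with $W=V\oplus Kz$. By Lemma \ref{extension}, it suffices to show that $I\cap J'\subset I'$.

The map $T(W)\to A$ factors through $U=T(V)[z;\sigma,\hat\delta]=\bigoplus z^iT(V)$, and the image of $J$ in $U$ is $\bigoplus z^iI$. So the image of $J'$ is spanned by the elements
\[
vz^ir,\qquad z^irv,\qquad z^{i+1}r,\qquad z^irz=z^{i+1}\sigma(r)+z^i\hat\delta(r),
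\]
where $v\in V$ and $r\in I$. Since $vz^i\in\sum_jz^jT(V)_+$ and $\hat\delta(r)\in I'$, each of these has its coefficient of $z^0$ in $I'$. An element of $I\cap J'$ is its own coefficient of $z^0$, and so lies in $I'$.
\end{proof}

The condition $\bar\delta=0$ holds when $\delta=0$, a case also covered by \cite[Corollary 3.9]{SWZ}. It holds for every $\delta$ when $B$ has no minimal relations in two consecutive degrees, for instance when $B$ is Koszul or $N$-Koszul. It is absent from \cite[Theorem 10.2]{CS}, but the following example shows that it cannot be dropped, over any field.

\begin{ex}\label{counter}
Let $B=K\langle x,y\rangle/\langle xy,y^3\rangle$, with basis $y^ix^j$ for $0\le i\le2$ and $j\ge0$. The left annihilators of $x$, $y$ and $y^2$ are $0$, $Bx\oplus By^2$ and $Bx\oplus By=B_+$ respectively. Hence $K$ has a minimal resolution whose matrices, acting on row vectors, are
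\[
M_1=\begin{pmatrix}x\\y\end{pmatrix},\qquad
M_{2k}=\begin{pmatrix}0&x\\0&y^2\end{pmatrix},\qquad
M_{2k+1}=\begin{pmatrix}0&x\\0&y\end{pmatrix}\qquad(k\ge1).
\]
For odd $n$, the rows of $L_n$ are independent. For even $n$, the last column of $E_n$ consists of $xy$ and $y^3$, which form a basis of $I/I'$. By Theorem \ref{MC}, $B$ is $\K_2$.

Let $\sigma$ be the identity, and set $\hat\delta(x)=y^2$ and $\hat\delta(y)=0$. Then $\hat\delta(xy)=y^3$ and $\hat\delta(y^3)=0$, so $\hat\delta$ induces a derivation $\delta$ of $B$. The relations of $A=B[z;\delta]$ are
\[
xy,\qquad y^3,\qquad xz-zx-y^2,\qquad yz-zy .
\]
The cubic relation is redundant, because in the free algebra
\[
y^3=(xy)z-z(xy)-x(yz-zy)-(xz-zx-y^2)y .
\]
So $A$ is quadratic, and $D(A)\subset\bigoplus_nE^{n,n}(A)$. If $A$ were $\K_2$, the minimal resolution of $K$ would have terms $A(-n)^{b_n}$, and its Euler characteristic would give $\sum b_nt^n=1/H_A(-t)$, where $H_A$ is the Hilbert series. But
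\[
H_A(t)=\frac{H_B(t)}{1-t}=\frac{1+t+t^2}{(1-t)^2},\qquad
\frac1{H_A(-t)}=1+3t+3t^2-3t^4-\cdots ,
\]
which would force $b_4=-3$. Therefore $A$ is not $\K_2$.
\end{ex}

\begin{rmk}
The gap in \cite{CS} is in Lemma 10.1 there, which asserts that the derivation induced on $E(B)$ vanishes on $E^2(B)$. Its proof attaches to a bar 2-cocycle $f$ a linear form $g$ with
\[
g(bc)=f\big(\delta(b)\otimes\sigma(c)+b\otimes\delta(c)\big).
\]
Such a form need not exist. In Example \ref{counter}, let $f$ be 1 on $y^2\otimes y$ and $y\otimes y^2$, and 0 on all other tensors of basis monomials. This is a cocycle, and the formula demands $g(xy)=1$ although $xy=0$.

The example also has $E^{2,3}(A)=0\neq E^{2,3}(B)$. So the restriction $E^2(A)\to E^2(B)$ need not be surjective, contrary to \cite[Lemma 3.1]{Phan}. We make no claim about the main theorem of \cite{Phan}, which concerns passage of the $\K_2$ property from $A$ to $B$.
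\end{rmk}

\end{document}
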